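\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Wm}{\mathring W^{m,2}}
\newcommand{\po}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Polyharmonic functions in general domains]{Bounded derivatives of polyharmonic functions in general domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayboroda and Maz'ya proved that the solution of the Dirichlet problem for $(-\Delta)^m$ in any bounded domain of $\RR^n$, $2\le n\le 2m+1$, has bounded derivatives of order $[m-\frac n2+\frac12]$. We give a short, self-contained proof. In odd dimensions it consists in testing the equation with $u/(|x|+\rho)$. Even dimensions follow by adding one variable.
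\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Elliptic equations of higher order, such as that of the clamped plate, lack the tool that makes much of the second order theory independent of the shape of the domain. A harmonic function with bounded boundary data is bounded in any bounded domain, by the maximum principle. For $(-\Delta)^m$ the natural substitute is the Miranda--Agmon estimate, which controls $\nabla^{m-1}u$ by its boundary values. It holds in smooth domains \cite{Ag} and in three-dimensional Lipschitz domains \cite{PV}, but it can fail at a conical point when $n\ge4$ \cite{MR}. The regularity that survives in an arbitrary domain was determined by Mayboroda and Maz'ya, first for the bilaplacian in $\RR^3$ \cite{MM09} and then for all $m$ \cite{MM14}.

{\it We give a short proof of their theorem. One elementary test function replaces the weights constructed in \cite{MM14}, and even dimensions require no inequalities of their own.}

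Throughout the paper $m\in\NN$, $2\le n\le 2m+1$, and
\begin{equation}\label{lambda}
\lambda=\begin{cases} m-\frac n2+\frac12 & \text{if $n$ is odd},\\[2pt] m-\frac n2 & \text{if $n$ is even}.\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{MM14}}]\label{t1.1}
Let $\Omega\subset\RR^n$ be a bounded open set, $2\le n\le 2m+1$, and let
\[
(-\Delta)^m u=f\ \text{ in }\Omega,\qquad f\in C_0^\infty(\Omega),\qquad u\in\Wm(\Omega).
\]
Then $\nabla^\lambda u\in L^\infty(\Omega)$. In particular, $\nabla^{m-1}u$ is bounded for $n=2,3$.
\end{theorem}

Here $\Wm(\Omega)$ is the completion of $C_0^\infty(\Omega)$ in the norm $\|\nabla^m u\|_{L^2(\Omega)}$. Examples in \cite{MM14} show that $\lambda$ cannot be increased. The simplest one, for $m=2$ and $n=3$, is a solution equal to $|x|$ near the center of a punctured ball. A restriction on the dimension is also needed: Li \cite{Li} has recently constructed unbounded solutions for $m\ge3$, $n\ge 2m+3$ and for $m=2$, $n\ge9$.

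Our argument also gives the quantitative form of the theorem, the pointwise bound of \cite[Proposition 7.2]{MM14}. We write $d(x)$ for the distance from $x$ to $\po$, and $B_r(Q)$ for the open ball with center $Q$ and radius $r$.

\begin{theorem}\label{t1.2}
Let $\Omega\subset\RR^n$ be a bounded open set, $2\le n\le 2m+1$, $Q\in\RR^n\setminus\Omega$ and $R>0$. If $u\in\Wm(\Omega)$ satisfies $(-\Delta)^mu=0$ in $\Omega\cap B_{4R}(Q)$, then for $x\in\Omega\cap B_{R/4}(Q)$ and $0\le i\le\lambda$,
\[
|\nabla^i u(x)|^2\le C\,\frac{d(x)^{2\lambda-2i}}{R^{n+2\lambda}}\int_{\Omega\cap B_{4R}(Q)\setminus B_{R/4}(Q)}u^2\,dy,
\]
where $C$ depends only on $m$ and $n$.
\end{theorem}

The estimates for Green's function in \cite{MM14} and the Wiener test of \cite{MM18} are further results, which we do not treat here.

Like the original proof, ours follows Maz'ya's method of weighted positivity \cite{Ma99,Ma02}: one looks for a weight $g$ such that $\int(-\Delta)^mu\cdot ug\,dx$ controls $u$ at a prescribed distance $\rho$ from a boundary point. In \cite{MM14} this has three stages. Section~2 there proves a coercive inequality with the weight $|x|^{-1}$, by a recurrence in the degree of the spherical harmonic. Sections~3--4 build $g$ from a fundamental solution of an ordinary differential operator of order $2m$, prove a sign property of this solution, and absorb the remainders by the coercive inequality. Sections~5--6 develop a parallel theory for even $n$, with logarithmic weights and with cases according to the parity of $m-\frac n2$. We replace these stages by three observations.

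\begin{enumerate}
\item For odd $n$ one has $\int(-\Delta)^mv\cdot v\,|x|\,dx\ge0$ whenever $v$ vanishes near the origin. The reason is that the argument of the symbol is an angle, which by symmetry is at most $\pi/2$. Only this sign is needed, with no coercivity.

\item The weight $g=(|x|+\rho)^{-1}$ suffices. With $v=gu$ we have $u=|x|v+\rho v$, and the symmetry of $(-\Delta)^m$ gives
\[
\int(-\Delta)^mu\cdot ug\,dx=\int(-\Delta)^mv\cdot v\,|x|\,dx+\rho\int|\nabla^mv|^2dx.
\]
By Hardy's inequality the last term controls $\rho^{-2m-1}\int_{|x|<\rho}u^2\,dx$. There are no remainders.

\item For even $n$, the number $\lambda$ is the same in dimensions $n$ and $n+1$. The even case therefore follows from the odd case, applied in a cylinder over $\Omega$.
\end{enumerate}

Several ingredients are borrowed. The inequality in (1) is equivalent, through the substitution $v=u/|x|$, to the nonnegativity contained in \cite[Theorem 2.1]{MM14}. We prove it again, reducing it to the sign of a symbol as in \cite{MM14} and in Eilertsen's work on weighted positivity \cite{Ei00,Ei01}. The computation of the angle is a variant of the classical argument for polynomials with interlacing zeros. For $m=1$, $n=3$, the inequality and the passage from a weight to its reciprocal appear in Lieb's paper \cite{Lieb}. Chen and Siedentop \cite{CS} generalized Lieb's inequality, and their result covers (1) in the endpoint dimension $n=2m+1$. Observation (3) is Hadamard's method of descent \cite{Ha}. To our knowledge, (2) and (3) have not been applied to this problem before.

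Theorem~\ref{t1.1} is proved in Sections~\ref{s2}--\ref{s4}, without using any result of \cite{MM14}. Section~\ref{s5} is needed only for Theorem~\ref{t1.2}.

\section{Weighted inequalities in odd dimensions. Part I: the weight $|x|$}\label{s2}

We first fix notation. Functions are real-valued, and elements of $\Wm(\Omega)$ are extended by zero. We denote the origin by $O$ and put $B_r=B_r(O)$. The letter $C$ stands for constants depending only on $m$ and $n$. The tensor $\nabla^ku$ has the $n^k$ components $\partial_{i_1}\cdots\partial_{i_k}u$. We write
\[
\|u\|=\|u\|_{L^2(\RR^n)},\qquad \|u\|_m=\sum_{k=0}^m\|\nabla^ku\|,\qquad a(u,v)=\int_{\RR^n}\nabla^mu\cdot\nabla^mv\,dx.
\]
For bounded $\Omega$, the norms $\|u\|_m$ and $\|\nabla^mu\|$ are equivalent on $\Wm(\Omega)$ by the Friedrichs inequality. The form $a$ is symmetric, and $a(u,v)=\int(-\Delta)^mu\cdot v\,dx$ for $u,v\in C_0^\infty(\RR^n)$.

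We call $u\in\Wm(\Omega)$ $m$-harmonic in an open set $D\subset\Omega$ if $(-\Delta)^mu=0$ there. This means that $a(u,v)=0$ for all $v\in C_0^\infty(D)$, and hence for all $v\in\Wm(D)$. From elliptic theory we use only interior regularity (see, e.g., \cite{ADN}): $u$ is smooth in any open set where $(-\Delta)^mu$ is smooth, and if $u$ is $m$-harmonic in $B_r(x)$, then
\begin{equation}\label{interior}
|\nabla^iu(x)|^2\le Cr^{-n-2i}\int_{B_r(x)}u^2\,dy,\qquad 0\le i\le m.
\end{equation}

\begin{theorem}\label{t2.1}
Let $n$ be odd and $v\in C_0^\infty(\RR^n\setminus\{O\})$. Then
\[
\int_{\RR^n}(-\Delta)^mv(x)\,v(x)\,|x|\,dx\ge0.
\]
\end{theorem}

\begin{proof}
{\bf Step I, the symbol.} Write $x=e^t\omega$ with $t\in\RR$, $\omega\in S^{n-1}$. Let $Y$ be a spherical harmonic of degree $p$. On functions of the form $w(t)Y(\omega)$, the operator $-\Delta$ acts as $e^{-2t}(p-\partial_t)(p+n-2+\partial_t)$. Hence $(-\Delta)^m$ acts as
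\begin{equation}\label{polar}
e^{-2mt}\prod_{j=0}^{m-1}(p+2j-\partial_t)(p+n-2-2j+\partial_t).
\end{equation}
Expand $v=e^{(\lambda-1)t}\sum_Yv_Y(t)Y(\omega)$ in a real orthonormal basis of spherical harmonics, so that $v_Y\in C_0^\infty(\RR)$. Moving $e^{(\lambda-1)t}$ to the left of the product in \eqref{polar} replaces $\partial_t$ by $\partial_t+\lambda-1$. In the second factors we also replace $j$ by $m-1-j$. Since $2\lambda=2m-n+1$, the product becomes
\[
\mathcal L_p(\partial_t)=\prod_{j=0}^{m-1}(k_j+1-\partial_t)(k_j+\partial_t),\qquad k_j=p-\lambda+2j.
\]
We have $|x|\,dx=e^{(n+1)t}dt\,d\omega$ and $-2m+2(\lambda-1)+n+1=0$, so the exponentials cancel in the integral. Parseval's identity on the sphere and Plancherel's theorem in $t$ give
\begin{align*}
\int_{\RR^n}(-\Delta)^mv\cdot v\,|x|\,dx&=\sum_Y\int_\RR\mathcal L_p(\partial_t)v_Y\cdot v_Y\,dt\\
&=\sum_Y\int_\RR\operatorname{Re}\mathcal L_p(i\gamma)\,|\widehat{v_Y}(\gamma)|^2\,d\gamma,
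\end{align*}
where $p$ is the degree of $Y$. It remains to show that $\operatorname{Re}\mathcal L_p(i\gamma)\ge0$. By conjugation and continuity we may assume that $\gamma>0$.

\smallskip
{\bf Step II, the angle.} The function $\theta(s)=\arg(s+i\gamma)\in(0,\pi)$, $s\in\RR$, has derivative $-\gamma/(s^2+\gamma^2)$. Therefore $\mathcal L_p(i\gamma)=|\mathcal L_p(i\gamma)|\,e^{i\Theta}$ with
\[
\Theta=\sum_{j=0}^{m-1}\bigl(\theta(k_j)-\theta(k_j+1)\bigr)=\int_E\frac{\gamma\,ds}{s^2+\gamma^2},\qquad E=\bigcup_{j=0}^{m-1}(k_j,k_j+1).
\]
The $k_j$ are integers, all of the same parity. The set $-E$ consists of the unit intervals $(-k_j-1,-k_j)$, whose left endpoints have the opposite parity. Thus $E$ and $-E$ are disjoint, and
\[
0\le2\Theta=\int_{E\cup(-E)}\frac{\gamma\,ds}{s^2+\gamma^2}\le\int_\RR\frac{\gamma\,ds}{s^2+\gamma^2}=\pi.
\]
Hence $\cos\Theta\ge0$.
\end{proof}

\section{Weighted inequalities in odd dimensions. Part II: the weight $(|x|+\rho)^{-1}$}\label{s3}

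We recall Hardy's inequality, together with its proof.

\begin{lemma}\label{l3.1}
Let $n$ be odd and $v\in C_0^\infty(\RR^n\setminus\{O\})$. Then
\[
\bigl\||x|^{-k}\nabla^{m-k}v\bigr\|\le2^k\|\nabla^mv\|,\qquad 0\le k\le m.
\]
\end{lemma}

\begin{proof}
For $w\in C_0^\infty(\RR^n\setminus\{O\})$, the identity $\operatorname{div}(x|x|^{-2k})=(n-2k)|x|^{-2k}$ gives
\[
(n-2k)\int_{\RR^n}\frac{w^2}{|x|^{2k}}\,dx=-2\int_{\RR^n}\frac{w\,x\cdot\nabla w}{|x|^{2k}}\,dx.
\]
Since $|n-2k|\ge1$, the Cauchy--Schwarz inequality yields $\||x|^{-k}w\|\le2\||x|^{1-k}\nabla w\|$. Apply this to the components of $\nabla^{m-k}v$ and use induction on $k$.
\end{proof}

\begin{theorem}\label{t3.2}
Let $n$ be odd, let $\Omega\subset\RR^n$ be a bounded open set with $O\notin\Omega$, and let $g(x)=(|x|+\rho)^{-1}$ with $\rho>0$. Then multiplication by $g$ is a continuous operator on $\Wm(\Omega)$, and
\begin{equation}\label{key}
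\int_{B_\rho}u^2\,dx\le4^{m+1}\rho^{2m+1}\,a(u,gu)\qquad\text{for all }u\in\Wm(\Omega).
\end{equation}
\end{theorem}

\begin{proof}
{\bf Step I, smooth functions.} Let $u\in C_0^\infty(\Omega)$ and $v=gu\in C_0^\infty(\Omega)$. Then $u=|x|v+\rho v$, so by Theorem~\ref{t2.1} and Lemma~\ref{l3.1},
\[
a(u,gu)=a(v,|x|v)+\rho\,a(v,v)\ge\rho\|\nabla^mv\|^2\ge4^{-m}\rho\,\bigl\||x|^{-m}v\bigr\|^2.
\]
In $B_\rho$ we have $|u|\le2\rho|v|\le2\rho^{m+1}|x|^{-m}|v|$, and \eqref{key} follows.

\smallskip
{\bf Step II, density.} By the chain rule, a derivative of $g$ of order $k$ is a sum of terms $h_l(x)(|x|+\rho)^{-1-l}$, $0\le l\le k$. Here $h_l$ is independent of $\rho$, smooth away from $O$, and homogeneous of degree $l-k$. Hence
\begin{equation}\label{dg}
|\nabla^kg(x)|\le C|x|^{-k}(|x|+\rho)^{-1},\qquad 0\le k\le m.
\end{equation}
The Leibniz rule and Lemma~\ref{l3.1} now give $\|\nabla^m(gu)\|\le C\rho^{-1}\|\nabla^mu\|$ for $u\in C_0^\infty(\Omega)$. So multiplication by $g$ is continuous on $\Wm(\Omega)$. Both sides of \eqref{key} are then continuous in $u$, and \eqref{key} extends to $\Wm(\Omega)$.
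\end{proof}

\section{Pointwise estimates for solutions and descent to even dimensions}\label{s4}

From now on $n$ may have either parity.

\begin{proposition}\label{p4.1}
Let $\Omega\subset\RR^n$ be a bounded open set, $2\le n\le2m+1$, and let $x\in\Omega$ with $d(x)\le\frac12$. If $u\in\Wm(\Omega)$ is $m$-harmonic in $\Omega\cap B_1(x)$, then
\begin{equation}\label{pointwise}
|\nabla^iu(x)|\le C\,d(x)^{\lambda-i}\,\|u\|_m,\qquad 0\le i\le\lambda.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step I, $n$ odd.} Place the origin at a point of $\po$ nearest to $x$. Put $d=d(x)=|x|$ and $\rho=2d$, and let $g$ be as in Theorem~\ref{t3.2}. Fix $\eta\in C_0^\infty(B_{1/2})$ with $\eta=1$ on $B_{1/4}$.

If $u_j\in C_0^\infty(\Omega)$ converge to $u$ in $\Wm(\Omega)$, then the functions $\eta gu_j\in C_0^\infty(\Omega\cap B_{1/2})$ converge to $\eta gu$ in that space, by Theorem~\ref{t3.2}. Since $B_{1/2}\subset B_1(x)$, it follows that $a(u,\eta gu)=0$. By \eqref{dg}, the derivatives of $(1-\eta)g$ of orders $0,\dots,m$ are bounded by a constant independent of $\rho$. Therefore
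\[
a(u,gu)=a\bigl(u,(1-\eta)gu\bigr)\le C\|u\|_m^2.
\]
The ball $B_d(x)$ lies in $\Omega\cap B_1(x)$ and in $B_\rho$. Hence \eqref{interior} and \eqref{key} give
\[
|\nabla^iu(x)|^2\le Cd^{-n-2i}\int_{B_\rho}u^2\,dy\le Cd^{\,2m+1-n-2i}\|u\|_m^2.
\]
As $2m+1-n=2\lambda$, this is \eqref{pointwise}.

\smallskip
{\bf Step II, $n$ even.} Now $n+1$ is odd, $3\le n+1\le2m+1$, and \eqref{lambda} gives the same $\lambda$ in dimensions $n$ and $n+1$. Fix $\zeta\in C_0^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$, and put
\[
\Omega'=\Omega\times(-2,2)\subset\RR^{n+1},\qquad U(y,s)=u(y)\zeta(s),\qquad X=(x,0).
\]
Then $\|U\|_m\le C\|u\|_m$. Approximating $u$ by functions in $C_0^\infty(\Omega)$, we see that $U\in\Wm(\Omega')$. The distance from $X$ to $\partial\Omega'$ is $d(x)$. In $\Omega'\cap B_1(X)$ we have $U(y,s)=u(y)$ with $y\in\Omega\cap B_1(x)$, so $U$ is $m$-harmonic there and $|\nabla^iU(X)|=|\nabla^iu(x)|$. Step I, applied to $U$ at the point $X$, gives \eqref{pointwise}.
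\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.1}]
After a dilation we may assume that $d\ge2$ on the support of $f$. If $x\in\Omega$ and $d(x)\le\frac12$, then $f=0$ in $B_1(x)$, and Proposition~\ref{p4.1} gives $|\nabla^\lambda u(x)|\le C\|u\|_m$. The remaining points lie in the compact set $\{x\in\Omega:d(x)\ge\frac12\}$. There $\nabla^\lambda u$ is bounded because $u\in C^\infty(\Omega)$.
\end{proof}

\section{Scale-invariant local estimates}\label{s5}

Theorem~\ref{t1.2} follows from Proposition~\ref{p4.1} and the standard Caccioppoli inequality, whose proof we include.

\begin{proof}[Proof of Theorem~\ref{t1.2}]
By translation and dilation we may take $Q=O$ and $R=1$. Put $A_0=\|u\|_{L^2(B_4\setminus B_{1/4})}$ and $K=\overline{B_3}\setminus B_2$.

\smallskip
{\bf Step I, the Caccioppoli inequality.} Fix $\psi\in C_0^\infty(B_4\setminus\overline{B_{1/4}})$ with $0\le\psi\le1$ and $\psi=1$ on $K$. Put $A_k=\|\psi^k\nabla^ku\|$ for $1\le k\le m$. The equation $a(u,\psi^{2m}u)=0$ and the Leibniz rule give
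\begin{equation}\label{cacc}
A_m^2\le CA_m(A_0+\dots+A_{m-1}).
\end{equation}
For $1\le k<m$, one integration by parts in $\int\psi^{2k}|\nabla^ku|^2dy$ gives $A_k^2\le CA_{k-1}(A_k+A_{k+1})$. By Young's inequality and induction on $k$, it follows that $A_k\le\eps A_{k+1}+C_\eps A_0$ for all $\eps>0$ and $0\le k<m$, with $C_\eps$ depending only on $\eps$, $m$ and $n$. Iterating this and using \eqref{cacc} with $\eps$ small, we obtain $A_m\le CA_0$. Consequently,
\[
\|\nabla^ku\|_{L^2(K)}\le A_k\le CA_0,\qquad 0\le k\le m.
\]

{\bf Step II, localization.} Fix $\chi\in C_0^\infty(B_3)$ with $\chi=1$ on $B_2$. Since $a(u,\chi^2u)=0$,
\[
\|\nabla^m(\chi u)\|^2=\int_{\RR^n}\Bigl(|\nabla^m(\chi u)|^2-\nabla^mu\cdot\nabla^m(\chi^2u)\Bigr)dy\le CA_0^2,
\]
because the integrand vanishes outside $K$. The Friedrichs inequality in $B_3$ then gives $\|\chi u\|_m\le CA_0$. If $x\in\Omega\cap B_{1/4}$, then $d(x)\le|x|<\frac14$ and $\chi u=u$ in $B_1(x)$. Proposition~\ref{p4.1}, applied to $\chi u$, yields $|\nabla^iu(x)|\le C\,d(x)^{\lambda-i}A_0$.
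\end{proof}

\end{document}
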